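\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Min}{Min}

\begin{document}
\title{Large-type Artin groups over $2$-connected graphs are co-Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Artin groups of large type are co-Hopfian: they are exactly those whose defining graph is $2$-connected. We also characterize the co-Hopfian two-dimensional Artin groups of hyperbolic type.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a finite nonempty simplicial graph in which each edge $e=st$ carries a label $m_e\in\{2,3,\dots\}$. It defines the Artin group
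$$A=\langle s\in V(\Gamma)\mid \underbrace{sts\cdots}_{m_e}=\underbrace{tst\cdots}_{m_e}\ \text{ for each edge } e=st\rangle .$$
We identify a set $\Lambda$ of vertices with the subgraph it induces. The subgroup $A_\Lambda$ generated by $\Lambda$ is the Artin group of that subgraph, and $A_\Lambda\cap A_{\Lambda'}=A_{\Lambda\cap\Lambda'}$ \cite{vdL}. The conjugates of the groups $A_\Lambda$ are the \emph{parabolic} subgroups. The group $A$ has \emph{large type} if all labels are at least $3$.

Give the edge $e$ the length $\ell(e)=\pi-\pi/m_e$. By a \emph{cycle} of $\Gamma$ we mean an embedded circuit. The group $A$ is \emph{two-dimensional} if every cycle has length at least $2\pi$ (we allow free groups). This includes the groups of large type. It is of \emph{hyperbolic type} if moreover no cycle has length exactly $2\pi$, or equivalently if its Coxeter group is Gromov hyperbolic \cite{Mou}. The graph $\Gamma$ is \emph{$2$-connected} if it is connected, has at least three vertices, and has no cut vertex.

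A group is \emph{co-Hopfian} if each of its injective endomorphisms is surjective.

\begin{prob}[The co-Hopf problem]\label{prob}
Which Artin groups of large type are co-Hopfian?
\end{prob}

Bell and Margalit proved that the affine Artin groups of types $\widetilde A_n$ and $\widetilde C_n$, $n\ge 2$, are co-Hopfian \cite{BM}. Vaskou showed that an even-labelled leaf prevents an Artin group from being co-Hopfian, and conjectured that there is no other obstruction in large type \cite{Vas22}. Blufstein, Martin and Vaskou found that cut vertices are a further obstruction. They proved that when all labels are at least $6$, the group $A$ is co-Hopfian if and only if $\Gamma$ is $2$-connected. They also proved the co-Hopf property for complete graphs with at least three vertices and all labels at least $4$ \cite{BMV}.

We solve Problem~\ref{prob}, together with its analogue in hyperbolic type.

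\begin{thm}\label{t:main}
Let $A$ be an Artin group of large type, or a two-dimensional Artin group of hyperbolic type. Then $A$ is co-Hopfian if and only if $\Gamma$ is $2$-connected and every vertex of $\Gamma$ lies on an edge with label at least $3$.
\end{thm}

In large type the second condition follows from the first. As in \cite{Cri,BMV}, we study polygons in the Deligne complex whose sides lie in the fixed trees of the images of the generators. The argument of \cite{BMV} rests on the Cycle of Standard Trees Property, which places every such polygon in a single fundamental domain. We do not use that property. Instead, we take a largest subgroup $A_\Lambda$ that a power of the endomorphism maps onto a conjugate of itself, and we control only the shortest cycles that leave $\Lambda$. See Proposition~\ref{p:key} for the precise statement.

For example, the Cycle of Standard Trees Property fails for the triangle with labels $2,3,7$ \cite[Section 1]{BMV}, but Theorem~\ref{t:main} applies to it.

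\begin{cor}
If $\Gamma$ is a triangle with labels $p,q,r$ and $\frac1p+\frac1q+\frac1r<1$, then $A$ is co-Hopfian.
\end{cor}

The automorphisms of large-type Artin groups over complete graphs were determined by Vaskou \cite[Theorem A]{Vas25}. Combining his result with ours describes all injective endomorphisms of these groups.

\begin{cor}
Let $A$ have large type, with $\Gamma$ a complete graph on at least three vertices. Every injective endomorphism of $A$ is a product of inner automorphisms, automorphisms induced by symmetries of the labelled graph, and the automorphism inverting every generator.
\end{cor}

We do not treat the remaining two-dimensional groups, whose graphs have both a label $2$ and a cycle of length $2\pi$.

\section{Polygons in the Deligne complex}\label{s:polygons}
In this section $A$ belongs to one of the two classes of Theorem~\ref{t:main}, and $\Gamma$ is $2$-connected. A cycle of length $2\pi$ is then a triangle with labels $3,3,3$, and can occur only in large type. We call it a \emph{Euclidean triangle}. Let $h\colon A\to\mathbb Z$ send every generator to $1$.

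A \emph{dihedral} Artin group is the group $G=A_e$ of an edge $e=st$ with label $m\ge3$. It is torsion-free, and its center is generated by a power $z_e$ of the noncentral element $st$. The quotient $G/\langle z_e\rangle$ is $\mathbb Z_2*\mathbb Z_m$ for odd $m$ and $\mathbb Z*\mathbb Z_{m/2}$ for even $m$, and $s,t$ have infinite order in it. Consequently the centralizer of a noncentral element of $G$ is abelian. This applies to the nontrivial powers of conjugates of $s$ and $t$.

\begin{lem}\label{l:exponent}
Let $r,r'$ be conjugates of standard generators in a dihedral Artin group. Suppose that $x=r^k$ and $y=(r')^l$ do not commute, and that both commute with $(xy)^n$ for some $n\geq1$. Then $|k|\le3$.
\end{lem}
\begin{proof}
Put $c=2\cos(\pi/m)$. The classical representation
$s\mapsto\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$,
$t\mapsto\left(\begin{smallmatrix}1&0\\-c&1\end{smallmatrix}\right)$
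identifies $G/\langle z_e\rangle$ with a subgroup of index at most $2$ in a Hecke triangle group, which is discrete in $\mathrm{PSL}_2(\mathbb R)$. The commutator $[x,y]$ is nontrivial and lies in $\ker h$, so it is not central. Thus $r$ and $r'$ map to parabolic elements with distinct fixed points. After conjugation these are $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\mu&1\end{smallmatrix}\right)$, and discreteness forces $|\mu|\ge1$ by Shimizu's lemma \cite{Shi}.

The image of $(xy)^n$ commutes with two noncommuting parabolic elements, so it is trivial. Hence the image of $xy$ is elliptic, and $|2+kl\mu|<2$. This gives $0<|kl|<4$.
\end{proof}

The \emph{Deligne complex} $D$ is the geometric realization of the poset of cosets $\{g\}$, $g\langle s\rangle$ and $gA_e$, where $g\in A$, $s$ is a vertex and $e$ is an edge of $\Gamma$. We call these the vertices of \emph{type} $0$, $1$ and $2$. Each triangle $\{g\}\subset g\langle s\rangle\subset gA_e$ is given a Euclidean metric with respective angles $\frac\pi2-\frac\pi{2m_e}$, $\frac\pi2$ and $\frac\pi{2m_e}$. The resulting space is complete and CAT(0) \cite[Proposition 4.4.5]{CD}. Every element of $A$ acts on it as an elliptic or a hyperbolic isometry \cite{Bri}. Point stabilizers are torsion-free, and hence so is $A$.

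Let $Y\subseteq D$ be the graph spanned by the vertices of types $1$ and $2$. Then $D$ is obtained from $Y$ by attaching, for each $o\in A$, a cone with apex $o$ over a subdivided copy of $\Gamma$. The link of $o$ is $\Gamma$ with the metric $\ell$. For a subgraph or a $1$-chain $c$ of $\Gamma$, we write $o\cdot c$ for its copy in the base of this cone, and $o*c$ for the cone over that copy.

Points outside $Y$ have trivial stabilizers. Each edge of $Y$ has the same stabilizer as its endpoint of type $1$, namely a conjugate of some $\langle s\rangle$. So a subgroup that fixes two points is cyclic. The fixed set of a nontrivial elliptic element is either a vertex of type $2$ or a subtree of $Y$ containing an edge (compare \cite[Lemma 8]{Cri}).

Let $D_\Lambda$ be the subcomplex spanned by the cosets contained in $A_\Lambda$. It is connected and contains the whole star of each of its vertices of type $2$. At its other vertices, its link is a full subgraph of a graph whose edges have length at least $\pi/2$. Therefore $D_\Lambda$ is locally convex, and so convex. The closest point projection shows that a subgroup of $A_\Lambda$ with a fixed point in $D$ has one in $D_\Lambda$. In particular, a vertex of type $2$ lies in $D_\Lambda$ if and only if its stabilizer lies in $A_\Lambda$.

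A \emph{Euclidean subgroup} is a subgroup $P=gA_\Delta g^{-1}$, where $\Delta$ is a Euclidean triangle. Given such a description, we write $D_P=gD_\Delta$.

\begin{lem}\label{l:euclid}
Let $P=gA_\Delta g^{-1}$ be a Euclidean subgroup.
\begin{enumerate}[label=(\alph*)]
\item If a parabolic subgroup $Q$ contains a hyperbolic element of $P$, then $P\subseteq Q$.
\item If $D_P$ and $D_\Lambda$ share a vertex of type $2$, then $\Delta$ has an edge in $\Lambda$, and $P=oA_\Delta o^{-1}$ for some $o\in A_\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $P$ exists, $A$ has large type. By \cite[Theorem A and Section 4]{CMV}, the intersection $P\cap Q$ is then a parabolic subgroup of $P$. Proper parabolic subgroups of $P$ fix a point, which proves (a). In (b), the shared vertex is a coset $oA_e$ with $o\in A_\Lambda\cap gA_\Delta$ and $e\subseteq\Lambda\cap\Delta$.
\end{proof}

\begin{lem}\label{l:flat}
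Let $F\subseteq D$ be a convex set isometric to the Euclidean plane, or to a nondegenerate solid Euclidean triangle whose boundary is an edge path in $Y$. Then $F$ is a union of cones $g*\Delta$, with a single Euclidean triangle $\Delta$ and with all $g$ in a single coset of $A_\Delta$.
\end{lem}
\begin{proof}
By invariance of domain, $F$ is a subcomplex. A vertex $g\in F$ of type $0$ is an interior point of $F$, so its link in $F$ is a cycle $\Delta_g$ of length $2\pi$. Thus $F$ is tiled by the equilateral triangles $g*\Delta_g$. If two tiles share a side, with midpoint $g\langle s\rangle=g'\langle s\rangle$, then $\Delta_g$ and $\Delta_{g'}$ share two edges at $s$. Hence $\Delta_g=\Delta_{g'}$ and $g^{-1}g'\in A_{\Delta_g}$. Any two tiles are joined by a chain of adjacent tiles.
\end{proof}

The next lemma is a weak form of Vaskou's classification of dihedral Artin subgroups \cite[Theorem D]{Vas22}. We include a short proof.

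\begin{lem}\label{l:dihedral}
Let $G\leq A$ be isomorphic to a dihedral Artin group, and let $z$ generate its center.
\begin{enumerate}[label=(\alph*)]
\item If $z$ is elliptic, then $G$ fixes a vertex of type $2$.
\item If $z$ is hyperbolic, then $G$ lies in a Euclidean subgroup and is not generated by elliptic elements.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The group $G$ preserves $\Fix(z)$, so it suffices to rule out that $\Fix(z)$ contains an edge. Suppose it does. The stabilizer of each of its edges is generated by a conjugate $r$ of a generator, with $r^{h(z)}=z$. At a vertex $v\in\Fix(z)$ of type $2$, the centralizer of $z$ in $\Stab(v)$ is torsion-free abelian, so it contains only one such root. Thus $r$ is the same for all edges of $\Fix(z)$, and $G$ centralizes $r$.

There is a noncentral $y\in G$ with $y^j=z$ for some $j\ge1$. Then $(yr^{-h(y)})^j=1$, so $y=r^{h(y)}$ is central in $G$, a contradiction.

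(b) By \cite[II.6.8]{BH}, the group $G$ preserves a splitting $\Min(z)=\mathcal T\times\mathbb R$ and acts on the second factor by translations. Elliptic elements translate by zero and $z$ does not. This proves the second assertion.

As $D$ is two-dimensional, $\mathcal T$ is an $\mathbb R$-tree. If $G$ fixed a point of $\mathcal T$, then the noncyclic group $[G,G]$ would fix a line of $D$ pointwise, which is impossible. Since $G$ is finitely generated, it follows that $\mathcal T$ contains a line. Each line of $\mathcal T$ gives a flat plane in $D$, and so a pair $(\Delta,gA_\Delta)$ by Lemma~\ref{l:flat}. Lines that share a ray give the same pair, and for any two lines there is a line that shares a ray with each. So all lines give the same pair. Therefore $G$ preserves the coset $gA_\Delta$, that is, $G\subseteq gA_\Delta g^{-1}$.
\end{proof}

A \emph{polygon} is a closed path $\gamma$ in $D$ made of finitely many geodesic segments. Its \emph{total curvature} $\tau(\gamma)$ is the sum of the exterior angles $\pi-\theta$, where $\theta$ runs over the Alexandrov angles at its corners.

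Suppose that $\gamma$ avoids the vertices of type $0$. Pushing $\gamma$ radially out of the cones gives a simplicial $1$-cycle $\bar\gamma\in H_1(Y)$. For $o\in A$, the initial directions of the geodesics from $o$ to the points of $\gamma$ trace a closed path $\gamma_o$ in the link $\Gamma$ of $o$. We regard its class $[\gamma_o]\in H_1(\Gamma)$ as a simplicial $1$-cycle. Then
\begin{equation}\label{e:sum}
\bar\gamma=\sum_{o\in A}o\cdot[\gamma_o],
\end{equation}
with finitely many nonzero terms. Indeed, $\bar\gamma$ bounds a unique $2$-chain $\sum o*c_o$ in $D$. Each $c_o$ is a $1$-cycle because $\bar\gamma$ lies in $Y$, and projecting to the link of $o$ gives $c_o=[\gamma_o]$.

Part (a) below is the standard comparison between cone angle and total curvature, which goes back to F\'ary (see \cite{PS}). A rigidity statement in the spirit of (b) appears in Stadler's CAT(0) F\'ary--Milnor theorem \cite{Sta}.

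\begin{prop}\label{p:polygon}
Let $\gamma$ be a polygon avoiding the vertices of type $0$, and let $C$ be a cycle contained in the support of $[\gamma_o]$.
\begin{enumerate}[label=(\alph*)]
\item We have $\ell(C)\le\tau(\gamma)$.
\item Suppose that $\ell(C)=\tau(\gamma)>2\pi$, that $C$ has no chord, and that $\gamma$ is an edge path in $Y$ which repeats no edge. Then $\gamma=o\cdot C$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Subdivide $\gamma$ at points $x_i$ that include its corners. Let $\alpha_i$ be the angle at $o$ of the geodesic triangle $ox_ix_{i+1}$, and let $\pi-\delta_i$ be its angle sum, so $\delta_i\geq0$. The two triangles at $x_i$ have angles there whose sum is at least the angle of $\gamma$ at $x_i$. Summing over $i$ gives
$$\sum\alpha_i+\sum\delta_i\le\tau(\gamma).$$
The supremum of $\sum\alpha_i$ over all subdivisions is the length of $\gamma_o$. That length is at least $\ell(C)$, because $\gamma_o$ covers $C$.

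(b) Now $\gamma_o$ has length exactly $\ell(C)$, so it runs once around $C$, monotonically but possibly with pauses. For a fine subdivision we have $\sum\alpha_i=\ell(C)$, and so every $\delta_i$ is zero. By the Flat Triangle Lemma \cite[II.2.9]{BH}, each triangle $ox_ix_{i+1}$ spans a flat solid triangle $F_i$. It degenerates to a geodesic segment issuing from $o$ exactly when $\alpha_i=0$. Let $F=\bigcup F_i$. We record two facts.
\begin{enumerate}[label=(\roman*)]
\item For every $o'\in A$, the cone with apex $o'$ over the support of $[\gamma_{o'}]$ lies in $F$. Indeed, $\gamma$ is null-homotopic in $F$, so a simplex with an interior point outside $F$ has coefficient zero in the $2$-chain bounded by $\gamma$.
\item At a vertex $y\ne o$, the $2$-simplices of $D$ contained in $F$ have total angle at most $2\pi$. Indeed, the nondegenerate $F_i$ project to arcs of $C$ with disjoint interiors. So $y$ lies in at most two of them, and if it lies in two, then it is on a side of each. Thus a small ball of radius $\varepsilon$ about $y$ meets $F$ in area at most $\pi\varepsilon^2$.
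\end{enumerate}

Let $s$ be a vertex of $C$, and let $e_-,e_+$ be the edges of $C$ at $s$. We claim that $\gamma$ passes through $x=o\langle s\rangle$. Suppose not. By \eqref{e:sum}, each of $e_-,e_+$ then occurs in $[\gamma_{o'}]$ for some $o'\in o\langle s\rangle$ other than $o$. By (i), every $o'\in o\langle s\rangle$ such that $[\gamma_{o'}]$ passes through $s$ contributes at least two right angles to $F$ at $x$. This includes $o$ itself, so by (ii) a single $o'$ serves for both edges. Applying (ii) at $o'$ shows that the support of $[\gamma_{o'}]$ has length at most $2\pi$. It is therefore a Euclidean triangle containing $e_-$ and $e_+$. Since $C$ has no chord, $C$ is that triangle, contrary to $\ell(C)>2\pi$. This proves the claim.

An edge from $o\langle s\rangle$ to $oA_e$ projects onto half of $e$, and the image of $\gamma_o$ is $C$. So the claim implies that $\gamma$ traverses all the edges of $o\cdot C$. These account for the whole length of $\gamma_o$. A maximal subpath made of other edges would thus have constant projection. It would be a loop based on $o\cdot C$, each of whose pieces $[x_i,x_{i+1}]$ lies on a geodesic issuing from $o$. At its farthest point from $o$ this loop would backtrack, which is excluded. Hence $\gamma=o\cdot C$.
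\end{proof}

\section{The main theorem}
We begin with the easy direction of Theorem~\ref{t:main}. The constructions are familiar ones; see \cite{BM,BMV}.

\begin{lem}\label{l:necessary}
If an Artin group $A$ is co-Hopfian, then $\Gamma$ is $2$-connected and every vertex lies on an edge with label at least $3$.
\end{lem}
\begin{proof}
If $s$ lies on no such edge, then $A$ is an HNN extension whose stable letter $s$ centralizes the associated subgroup. By the normal form theorem, sending $s$ to $s^2$ and fixing the other generators is injective and not surjective. If $\Gamma$ is a single edge $e$ with $m_e\ge3$, then $g\mapsto gz_e^{h(g)}$ is the identity on $\ker h$ and multiplies $h$ by $1+h(z_e)$. So it is injective and not surjective.

Finally, suppose that $\Gamma$ is disconnected, or connected with a cut vertex $s$. Then $A=A_1*_BA_2$, where $B$ is trivial or $\langle s\rangle$. Each $A_i-B$ contains an element $u_i$ centralizing $B$. In the second case, choose an edge $e=st$ on the relevant side, and take $u_i=z_e$ if $m_e\geq3$ and $u_i=t$ otherwise. Let $\varphi$ be the identity on $A_1$ and conjugation by $u=u_2u_1$ on $A_2$.

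Let $p_i$ be the vertex of the Bass--Serre tree fixed by $A_i$. The geodesic from $p_1$ to $up_2$ has length $3$, and its first and last edges have stabilizer $B$. So the $\varphi$-equivariant map of the tree that sends $[p_1,p_2]$ to this geodesic is locally injective, and multiplies distances by $3$. It follows that $\ker\varphi\subseteq B$, so $\varphi$ is injective. The element $u_2$ moves $p_1$ by distance $2$, so it is not in the image.
\end{proof}

From now on, $A$ belongs to one of the two classes of Theorem~\ref{t:main}, the graph $\Gamma$ satisfies both conditions of that theorem, and $\varphi\colon A\to A$ is injective. We call a vertex $s$ of $\Gamma$ \emph{elliptic} or \emph{hyperbolic} according to the action of $\varphi(s)$. In the first case we put $T_s=\Fix(\varphi(s))$.

\begin{lem}\label{l:images}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item If $s$ is elliptic, then $T_s$ contains an edge. The trees of distinct elliptic vertices share no vertex of type $1$.
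\item If $e=st$ has elliptic endpoints, then $T_s\cap T_t$ is a single vertex $v_e$ of type $2$. Any edge of $T_s$ and any edge of $T_t$ at $v_e$ make an angle of at least $\pi/m_e$.
\item If $e\neq e'$ are adjacent edges with elliptic endpoints, then $v_e\ne v_{e'}$.
\item If $s$ is hyperbolic, then $A$ has large type and $\varphi(s)$ lies in a unique Euclidean subgroup $P_s$. This subgroup contains $\varphi(t)$ for every neighbor $t$ of $s$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $s$. For an edge $e=st$, put $w_e=z_e$ if $m_e\ge3$, and $w_e=t$ if $m_e=2$. Each $w_e$ commutes with $s$. For distinct edges $e,e'$ at $s$, the elements $w_e$ and $w_{e'}$ do not commute. If both labels are $2$, this holds because $A$ is two-dimensional. If $m_e\geq3$, then $z_e$ fixes only the vertex $A_e$, so its centralizer is $A_e$, while $w_{e'}\notin\langle s\rangle=A_e\cap A_{e'}$. Consequently:
\begin{itemize}
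\item[$(*)$] If $\varphi(s)$, $\varphi(w_e)$ and $\varphi(w_{e'})$ fix a vertex $v$, then the centralizer of $\varphi(s)$ in $\Stab(v)$ is not abelian.
\end{itemize}

(a) Suppose that $T_s$ is a single vertex $v$. Choose distinct edges $e,e'$ at $s$ with $m_e\ge3$. Both $\varphi(w_e)$ and $\varphi(w_{e'})$ preserve $T_s$, so they fix $v$. By Lemma~\ref{l:dihedral}(a), the group $\varphi(A_e)$ fixes a vertex, which must be $v$. Thus $\varphi(s)$ is not central in $\Stab(v)$, and this contradicts $(*)$. The second assertion holds because two distinct generators do not lie in a cyclic group.

(b) The elements $x=\varphi(s)$ and $y=\varphi(t)$ have a common fixed point. This follows from Lemma~\ref{l:dihedral} if $m_e\ge3$, and from their commuting if $m_e=2$. By (a), the convex set $T_s\cap T_t$ is a single vertex $v_e$ of type $2$.

In the link of $v_e$, let $\sigma$ be a shortest path from a direction fixed by $x$ to a direction fixed by $y$, and let $\theta>0$ be its length. The braid relation reads $g_1\cdots g_{2m_e}=1$, where the $g_i$ are alternately $x^{\pm1}$ and $y^{\pm1}$. The paths $g_1\cdots g_i\sigma$ concatenate to a closed path. It does not backtrack, as the edges of the link have trivial stabilizers. Since $D$ is CAT(0), we get $2m_e\theta\ge2\pi$.

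(c) Let $s$ be the common endpoint. By (a), the element $\varphi(s)$ fixes an edge at $v_e$, so its centralizer in $\Stab(v_e)$ is abelian. Now apply $(*)$.

(d) If $e$ is an edge at $s$ with $m_e\ge3$, then $\varphi(A_e)$ fixes no point, so it lies in a Euclidean subgroup by Lemma~\ref{l:dihedral}. Such an edge exists. Hence $A$ has large type, and this applies to every edge at $s$. By Lemma~\ref{l:euclid}(a), only one Euclidean subgroup contains $\varphi(s)$.
\end{proof}

If all the vertices of a cycle $C$ are elliptic, then the points $v_e$, for the edges $e$ of $C$, are the corners of a polygon $\gamma_C$ with one nondegenerate side in each $T_s$. By Lemma~\ref{l:images}, it is an edge path in $Y$ which repeats no edge, and $\tau(\gamma_C)\le\ell(C)$.

Let $\Lambda\subsetneq V(\Gamma)$ be empty or span at least one edge. If $\Lambda\neq\emptyset$, call a cycle \emph{admissible} when it has an edge in $\Lambda$ and a vertex outside $\Lambda$. If $\Lambda=\emptyset$, call every cycle admissible. Admissible cycles exist, since any two edges of a $2$-connected graph lie on a common cycle. Let $L$ be their least length, and call those of length $L$ \emph{minimal}. A minimal cycle has no chord. Indeed, all edge lengths lie in $[\pi/2,\pi)$, so a chord would cut it into two shorter cycles, and one of these would be admissible.

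\begin{prop}\label{p:key}
Suppose that $\varphi(A_\Lambda)=A_\Lambda$, and let $C$ be a minimal cycle. There are a minimal cycle $C'$ and an element $o\in A$ normalizing $A_\Lambda$ such that:
\begin{enumerate}[label=(\alph*)]
\item if $L=2\pi$, then $\varphi(A_C)\subseteq oA_{C'}o^{-1}$;
\item if $L>2\pi$, then there is a bijection $s\mapsto s'$ from the vertices of $C$ to those of $C'$ such that each $\varphi(s)$ is a nontrivial power of $os'o^{-1}$.
\end{enumerate}
\end{prop}

When $\Lambda\ne\emptyset$, we fix for both proofs three consecutive vertices $b,a,u$ of $C$ with $a,b\in\Lambda$ and $u\notin\Lambda$. By injectivity, $\varphi(u)\notin A_\Lambda$. By Lemma~\ref{l:euclid}(a), we have $P_s\subseteq A_\Lambda$ for every hyperbolic $s\in\Lambda$. In particular $a$ is elliptic, since otherwise $\varphi(u)\in P_a\subseteq A_\Lambda$. If $b$ is elliptic as well, then $v_{ab}$ is the only fixed point of $\varphi(A_{ab})\subseteq A_\Lambda$, and so $v_{ab}\in D_\Lambda$.

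\begin{proof}[Proof for $L=2\pi$]
Here $C$ is a Euclidean triangle, and its three generators are conjugate. If they are hyperbolic, then $\Lambda=\emptyset$ and Lemma~\ref{l:images}(d) gives the result.

Otherwise $\gamma_C$ is a geodesic triangle with all angles at least $\pi/3$, so it bounds a flat triangle. By Lemma~\ref{l:flat}, it lies in $D_P$ for a Euclidean subgroup $P=gA_\Delta g^{-1}$. Each $\varphi(s)$ with $s\in C$ fixes an edge of $D_P$, so $\varphi(A_C)\subseteq P$. We take $C'=\Delta$, and we are done if $\Lambda=\emptyset$. If $\Lambda\neq\emptyset$, then $v_{ab}\in D_P\cap D_\Lambda$. By Lemma~\ref{l:euclid}(b), the triangle $\Delta$ has an edge in $\Lambda$, and $P=oA_\Delta o^{-1}$ with $o\in A_\Lambda$. Since $\varphi(u)\in P-A_\Lambda$, we have $\Delta\not\subseteq\Lambda$. So $\Delta$ is admissible.
\end{proof}

\begin{proof}[Proof for $L>2\pi$]
We first prove the following claim: all the vertices of $C$ are elliptic, and for $\gamma=\gamma_C$ there is an $o$ normalizing $A_\Lambda$ such that the support of $[\gamma_o]$ contains an admissible cycle $C'$.

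If $\Lambda=\emptyset$, then $\Gamma$ has no Euclidean triangles, so all vertices are elliptic. Moreover $\bar\gamma\ne0$, since $\gamma$ repeats no edge, and the claim follows from \eqref{e:sum}. So assume that $\Lambda\ne\emptyset$. As $L>2\pi$,
\begin{equation}\label{e:closed}
\text{every Euclidean triangle with an edge in $\Lambda$ is contained in $\Lambda$.}
\end{equation}

\smallskip\noindent\emph{Step 1: a polygon for $C$.}
By Lemma~\ref{l:images}(d), adjacent hyperbolic vertices have the same Euclidean subgroup. So $a$ is not the only elliptic vertex of $C$, as otherwise $\varphi(u)\in P_u=P_b\subseteq A_\Lambda$. The elliptic vertices cut $C$ into arcs. Call an arc \emph{long} if it has more than one edge.

Consider a long arc from $s$ to $t$. Its interior vertices are hyperbolic, and one Euclidean subgroup $P$ contains the images of all its vertices. Its first and last edges join an elliptic vertex to a hyperbolic one, so their endpoints are not conjugate. Their labels are therefore even, and at least $4$ since $A$ has large type. Thus the arc has length at least $3\pi/2$.

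Choose $q\in T_t\cap D_P$, and let $p$ be the point of $T_s$ closest to $q$. The projection to $D_P$ preserves $T_s$ and does not increase distances, so $p\in D_P$. Let $p'$ be the first point of $[p,q]$ in $T_t$. We call $[p,p']\subseteq D_P$ the \emph{bridge} of the arc. If $p\ne p'$, the bridge makes an angle of at least $\pi/2$ with $T_s$ at $p$. It makes a positive angle with every segment of $T_t$ issuing from $p'$, because two geodesics of $D$ at angle zero share an initial segment.

Define a polygon $\gamma$ by going around $C$. It visits $v_e$ for each arc that is a single edge $e$, crosses the bridge of each long arc, and in between follows geodesics in the trees $T_s$. Segments of length zero are discarded. If there are no long arcs, then $\gamma=\gamma_C$.

If there is a long arc, then $\tau(\gamma)<L$. To see this, allot $\ell(e)$ to each $v_e$. For each bridge, allot $\pi/2$ to $p$ and $\pi$ to $p'$. The total is at most $L$. If one of these points is distinct from the preceding and following ones, then its exterior angle is at most its allotment, and strictly less in the case of $p'$. If several consecutive points coincide, they form one corner, with exterior angle at most $\pi$. Their allotments add up to at least $\pi$, and to more than $\pi$ if one of them is a point $p'$. This proves the strict inequality.

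A bridge may pass through finitely many vertices of type $0$. Near each of them $D_P$ is a flat disc. We push the bridge off these vertices inside $D_P$, by detours small enough that still $\tau(\gamma)<L$.

\smallskip\noindent\emph{Step 2: the polygon leaves $D_\Lambda$.}
Each bridge retracts to a path in $Y\cap D_P$. We may slide its endpoints, within $T_s\cap D_P$ and $T_t\cap D_P$, to vertices of type $2$. This writes $\bar\gamma$ as a sum of edge paths between vertices of type $2$: one geodesic in $T_s$ for each elliptic $s\in C$, and one path in $Y\cap D_P$ for each long arc.

Let $[y_0,y_1]$ be the geodesic in $T_a$, with $y_0$ on the side of $b$ and $y_1$ on the side of $u$, and orient $\gamma$ accordingly. Either $y_0=v_{ab}$, or $y_0\in D_{P_b}$ with $P_b\subseteq A_\Lambda$. In both cases $y_0\in D_\Lambda$.

On the other hand, $y_1\notin D_\Lambda$. If $u$ is elliptic, this is because $\varphi(u)$ fixes $y_1$. If $u$ is hyperbolic, then $y_1\in D_{P_u}$. Were $y_1$ in $D_\Lambda$, Lemma~\ref{l:euclid}(b) and \eqref{e:closed} would give $\varphi(u)\in P_u\subseteq A_\Lambda$.

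So $[y_0,y_1]$ leaves $D_\Lambda$, necessarily at a vertex of type $1$. Write this vertex as $x=g\langle w\rangle$, with $g\in A_\Lambda$ and $w\in\Lambda$.

\smallskip\noindent\emph{Step 3: an admissible cycle.}
The edges of $Y$ at $x$ correspond to the edges of $\Gamma$ at $w$, and those in $D_\Lambda$ correspond to those in $\Lambda$. Orient all of them towards $x$ and $w$. For a $1$-chain of $Y$, let $\beta$ be the sum of its coefficients on the edges of $D_\Lambda$ at $x$. For a $1$-chain of $\Gamma$, define $\beta$ in the same way, using the edges of $\Lambda$ at $w$.

The geodesic $[y_0,y_1]$ contributes $1$ to $\beta(\bar\gamma)$. The geodesics in the other trees miss $x$, by Lemma~\ref{l:images}(a). If $x\in D_P$ for a Euclidean subgroup $P$, then $Y\cap D_P$ has two edges at $x$, and by \eqref{e:closed} both or neither of them lie in $D_\Lambda$. So the long arcs contribute zero. By \eqref{e:sum},
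$$1=\beta(\bar\gamma)=\sum_{o\in g\langle w\rangle}\beta([\gamma_o]).$$
Choose $o\in g\langle w\rangle\subseteq A_\Lambda$ with $\beta([\gamma_o])\ne0$. Write $[\gamma_o]$ as a sum of oriented cycles in its support. One of them, $C'$, has $\beta(C')\ne0$. Then $C'$ passes through $w$, and exactly one of its two edges there lies in $\Lambda$. So $C'$ is admissible.

By Proposition~\ref{p:polygon}(a), we have $\tau(\gamma)\ge\ell(C')\ge L$. By Step 1 there are no long arcs, and the claim follows.

\smallskip\noindent\emph{Step 4: conclusion.}
Whether or not $\Lambda$ is empty, we now have
$$L\le\ell(C')\le\tau(\gamma_C)\le\ell(C)=L.$$
So $C'$ is minimal and has no chord. By Proposition~\ref{p:polygon}(b), $\gamma_C=o\cdot C'$. This loop has angle at most $\pi/2$ at each of its vertices of type $2$, so all of them are corners. Hence the side of $\gamma_C$ in $T_s$ contains exactly one vertex $o\langle s'\rangle$ of type $1$, and $s\mapsto s'$ is a bijection. Since $\varphi(s)$ fixes that vertex, it is a nontrivial power of $os'o^{-1}$.
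\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:necessary}, it remains to prove that $\varphi$ is surjective. Call $\Lambda\subseteq V(\Gamma)$ \emph{stable} if it is empty or spans at least one edge, and some positive power of $\varphi$ maps $A_\Lambda$ onto a conjugate of $A_\Lambda$. The empty set is stable. Let $\Lambda$ be a maximal stable set. If $\Lambda=V(\Gamma)$, then $\varphi$ is surjective, so suppose otherwise.

Replacing $\varphi$ by a power, composed with an inner automorphism, does not change the stable sets. So we may assume that $\varphi(A_\Lambda)=A_\Lambda$. Proposition~\ref{p:key} gives a self-map $C\mapsto C'$ of the finite nonempty set of minimal cycles. Let $C$ be a periodic point. The normalizer of $A_\Lambda$ is mapped into itself by $\varphi$. So by iterating we find $n\ge1$ and an element $g$ of this normalizer such that the endomorphism $\psi\colon x\mapsto g^{-1}\varphi^n(x)g$ satisfies $\psi(A_\Lambda)=A_\Lambda$ and $\psi(A_C)\subseteq A_C$. If $L>2\pi$, we can also arrange that $\psi(s)=s^{k_s}$, with $k_s\ne0$, for every $s\in C$.

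We claim that $\psi(A_C)=A_C$. If $L=2\pi$, then $A_C$ is the Artin group of type $\widetilde A_2$, which is co-Hopfian by \cite[Corollary 3]{BM}.

Suppose that $L>2\pi$, and let $s\in C$. Choose an edge $e=st$ with $m_e\ge3$ such that $\psi^j(t)$ is elliptic for all $j\ge1$. In large type an edge of $C$ will do. In hyperbolic type any edge at $s$ with label at least $3$ will do, by Lemma~\ref{l:images}(d), since there are no Euclidean subgroups. By Lemma~\ref{l:images} applied to $\psi^j$, the elements $\psi^j(s)$ and $\psi^j(t)$ fix a common vertex $v$ of type $2$, and each fixes an edge at $v$. They do not commute, so $\Stab(v)$ is a dihedral Artin group, and they are powers of conjugates of its standard generators. The exponent for $\psi^j(s)$ is $h(\psi^j(s))=k_s^j$. Both elements commute with $\psi^j(st)^{m_e}$, so Lemma~\ref{l:exponent} gives $|k_s|^j\le3$. As $j$ is arbitrary, $k_s=\pm1$. This proves the claim.

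Therefore $\psi$ maps $A_{\Lambda\cup C}=\langle A_\Lambda,A_C\rangle$ onto itself. So $\Lambda\cup C$ is stable, contrary to the maximality of $\Lambda$.
\end{proof}

\end{document}
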